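# Vanishing coefficients of powers of the Euler product

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $f_k(s)$ be the coefficient of $x^k$ in the $s$-th power of the Euler product. Lehmer's conjecture is equivalent to the assertion that $24$ is a root of only finitely many of the polynomials $f_k$. We prove the corresponding assertion for every complex number other than $0,1,2,\dots$. The bound is uniform: an algebraic integer whose minimal polynomial does not split into linear factors modulo a prime $p\ge 5$ is a root of at most $(p-1)(p-5)/12$ of the $f_k$. The proof uses $p$-adic interpolation in $k$, a Hankel determinant of derivatives of $\eta^s$, and modular forms modulo $p$. The same interpolation gives a Skolem–Mahler–Lech theorem for Euler products with an irrational exponent, and for transcendental solutions of first order linear differential equations with algebraic coefficients.

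## 0. Introduction

**0.1.** Let $E(x)=\prod_{n\ge1}(1-x^n)$ be the Euler product. Define polynomials $f_k$ by

$$E(x)^s=\sum_{k\ge0}f_k(s)\,x^k.\tag{0.1}$$

Up to the sign of $s$ these are the D'Arcais polynomials. Up to a shift of $s$ they are the Nekrasov–Okounkov hook length polynomials (see [Ha]).

Let $\mathfrak g$ be a complex simple Lie algebra. Kostant proved in [Ko] that, for $k$ at most the dual Coxeter number, $(-1)^kf_k(\dim\mathfrak g)$ is the dimension of the subspace of $\wedge^k\mathfrak g$ spanned by the top exterior powers of the $k$-dimensional commutative subalgebras. He deduced that $3,8,14$, the dimensions of $A_1,A_2,G_2$, are roots of $f_2,f_3,f_4$ respectively. He also proposed the study of the roots as a way of understanding the $f_k$.

The outstanding question about the roots is Lehmer's [Le]. One has $f_k(24)=\tau(k+1)$, and Lehmer's conjecture is that this number never vanishes. Since $\tau$ is multiplicative, one zero would produce infinitely many. So the conjecture says exactly that $24$ is a root of only finitely many $f_k$.

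In this form the question can be asked for every complex $s$. The answer is negative for $s=0$, for $s=1,3$ (Euler, Jacobi) and for $s=2,4,6,8,10,14,26$ (see [Se]). We show that it can be negative only at non-negative integers (see Theorem 4.2).

**Theorem 0.1.** *If $s\in\mathbb C$ is not a non-negative integer, then $f_k(s)=0$ for only finitely many $k$.*

**0.2.** The substance of Theorem 0.1 is the case of an irrational algebraic integer $s$. If all conjugates of $s$ are positive, then each conjugate of $\eta^s$ is a cusp form of real weight, and we know of no asymptotic formula for its coefficients. In this respect the problem resembles Lehmer's. We prove a bound that involves neither the degree nor the height of $s$ (see Theorem 4.1).

**Theorem 0.2.** *Let $s$ be an algebraic integer. Let $p\ge5$ be a prime modulo which the minimal polynomial of $s$ is not a product of linear factors. Then*

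$$\operatorname{card}\{k\mid f_k(s)=0\}\ \le\ \frac{(p-1)(p-5)}{12}.\tag{0.2}$$

For irrational $s$ such primes have density at least $1/2$, by Chebotarev's theorem.

**Example.** For $p=5$ the bound is $0$. For $p=7$ it is $1$, and it is attained. Indeed

$$120\,f_5(s)=-s(s-3)(s-6)(s^2-21s+8),\tag{0.3}$$

and $s^2-21s+8$ is irreducible modulo $7$. So the two positive numbers $(21\pm\sqrt{409})/2$ are roots of $f_5$ and of no other $f_k$.

More generally, if $k\equiv5$ or $6\pmod 7$, then $f_k$ has an irreducible factor that divides no other $f_l$. See Theorem 4.3.

**0.3.** The finiteness, unlike the bound (0.2), does not depend on modularity. For $y=\sum y_kx^k$ put $Z(y)=\{k\mid y_k=0\}$. Call $Z(y)$ *periodic up to a finite set* if it is the union of a finite set and some full residue classes modulo a positive integer. The Skolem–Mahler–Lech theorem says that this holds when $y$ is a rational function.

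Let $K$ be a number field, and let $R=O_K[1/M]$ for some positive integer $M$. The next result combines Theorems 4.4 and 4.5.

**Theorem 0.3.** *(a) Let $y=\prod_{n\ge1}(1-x^n)^{e_n}$ with $e_n\in R$. If at least one $e_n$ is irrational, then $Z(y)$ is periodic up to a finite set.*

*(b) Let $h\in1+xR[[x]]$, and assume that $h$ is not a power series in $x^d$ for any $d>1$. Then $Z(h^s)$ is finite for every $s\in\mathbb C\setminus\mathbb Q$.*

The exponents in (a) are otherwise arbitrary. By contrast, every series in $1+x\mathbb Z[[x]]$ is such a product with integer exponents. So with integer exponents every set of positive integers occurs as $Z(y)$.

Rubel [Ru] asked whether the Skolem–Mahler–Lech theorem extends to solutions of linear differential equations. We obtain the following case (see Theorem 4.6).

**Theorem 0.4.** *Let $y\in1+xK[[x]]$ be transcendental over $K(x)$, and assume that $y'/y$ is algebraic over $K(x)$. Then $Z(y)$ is periodic up to a finite set.*

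**0.4.** Earlier non-vanishing results for the $f_k$ are of two kinds.

The first kind applies when $k$ is small compared with $|s|$. It begins with Theorem 4.28 of [Ko]. See also [Ha] and, for recent work on the largest root, [H-N-2].

The second kind gives congruence conditions under which a number is a root of no $f_k$ at all. Heim, Luca and Neuhauser treated roots of unity in [H-L-N]. Żmija [Z] reduced $k!f_k$ modulo $p$ to the polynomials of index less than $p$. Criteria for other algebraic integers are in [H-N-1] and [H-S]. This is the work closest to ours. The case $p=5$ of Theorem 0.2 already follows from Żmija's congruence and Kostant's factorization of $f_2,f_3,f_4$. Such criteria cannot apply to a number that is a root of even one $f_k$.

The idea of interpolating a sequence $p$-adically and then counting zeros is Skolem's. It was applied to certain holonomic sequences in [B-B-Y]. The $p$-adic behavior of coefficients of exponentials is studied in [I-O-T-Y] and [O-R], among other places, and the use of the Artin–Hasse series for this purpose goes back to Dwork. What we add is the interpolation in the generality of §1, the count of zeros by a Hankel determinant in §2, and the estimate of that determinant in §3.

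**0.5.** We do not prove Lehmer's conjecture. For a positive integer $s$ the series $E^s$ has integer coefficients, and our method depends on denominators. Note also that (0.2) bounds the number of vanishing coefficients and not their indices.

## 1. A $p$-adic factorization and the interpolation of coefficients

**1.1.** Let $F$ be a finite extension of $\mathbb Q_p$, with valuation $v$ normalized by $v(p)=1$. Let $O$ be its ring of integers, $\mathfrak m$ the maximal ideal and $\mathbf k$ the residue field. A bar denotes reduction modulo $\mathfrak m$. Put $\theta=x\,d/dx$.

Given elements $a_n\in O$, $n\ge1$, put

$$y=\exp\Big(\sum_{n\ge1}\frac{a_n}{n}x^n\Big)=\sum_{k\ge0}y_kx^k,\qquad L=\frac{\theta y}{y}=\sum_{n\ge1}a_nx^n,\tag{1.1}$$

and

$$c_j=a_{pj}-a_j^{\,p}.\tag{1.2}$$

The $c_j$ are obstructions to the integrality of $y$, by the following standard fact.

**Lemma 1.1.** *If $y\in1+xO[[x]]$, then $c_j\in pO$ for all $j$.*

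**Proof.** Write $y=\prod_d(1-\alpha_dx^d)$ with $\alpha_d\in O$. Then $a_n=-\sum_{d\mid n}d\,\alpha_d^{n/d}$. A divisor of $pj$ that does not divide $j$ is a multiple of $p$. Hence $a_{pj}$ and $a_j^p$ are both congruent to $-\sum_{d\mid j}d\,\alpha_d^{pj/d}$ modulo $pO$. QED

Let $m\ge 1$. We say that $y$ has *type $m$* if

$$p\ge2m+2,\qquad v(c_j)\ge1\ \text{ for } j<m,\qquad v(c_m)=0.\tag{1.3}$$

**1.2.** For a series of type $m$, a single exponential factor controls the denominators.

**Proposition 1.2.** *Assume that $y$ has type $m$. Put*

$$\gamma=\frac{c_m}{pm},\qquad \mu=\frac{p}{(p-1)(m+1)}.$$

*Then $v(\gamma)=-1$ and $\mu m<1$. One has*

$$y(x)=u(x)\,w(x^p)\,\exp(\gamma x^{pm}),\tag{1.4}$$

*where $u\in1+xO[[x]]$ and $w(X)=1+\sum_{i\ge1}w_iX^i$ satisfy*

$$L-\frac{\theta u}{u}\in O[[x^p]],\qquad v(w_i)\ge-\mu i.\tag{1.5}$$

**Proof.** The first two assertions follow from $m+1<p$.

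The Artin–Hasse series $AH(X)=\exp(\sum_{i\ge0}X^{p^i}/p^i)$ lies in $1+X\mathbb Z_p[[X]]$ (see [Ro], Chapter 7). So does $AH(X)^{1/j}$ when $p\nmid j$. Put

$$u=\prod_{p\nmid j}AH(a_jx^j)^{1/j}\in1+xO[[x]].$$

For $n=jp^i$ with $p\nmid j$, put $d_n=a_n-a_j^{p^i}\in O$. Then $d_n=0$ unless $p\mid n$, and

$$\log y-\log u=\sum_n \frac{d_n}{n}x^n.$$

Applying $\theta$ gives the first statement in (1.5).

Put $X=x^p$ and $\beta_l=d_{pl}/(pl)$, so that $\log y-\log u=\sum_l\beta_lX^l$. If $p\nmid l$, then $d_{pl}=c_l$. In particular $\beta_m=\gamma$. Thus (1.4) holds with $w=\prod_{l\ne m}\exp(\beta_lX^l)$.

We claim that

$$v(\beta_l)\ge\frac1{p-1}-\mu l\qquad(l\ne m).\tag{1.6}$$

There are three cases.

1. If $l<m$, then $v(\beta_l)\ge0$ and $\mu l\ge\mu\ge1/(p-1)$.
2. If $l>m$ and $p\nmid l$, then $v(\beta_l)\ge-1$ and $\mu l\ge p/(p-1)$.
3. If $v(l)=i\ge1$, then $v(\beta_l)\ge-1-i$. Since $p\ge2m+2$, one has $\mu l\ge2p^i/(p-1)$. Now (1.6) follows from $2p^i-1\ge1+2i(p-1)\ge(1+i)(p-1)$.

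Since $v(t!)\le t/(p-1)$, the claim gives $v(\beta_l^t/t!)\ge-\mu lt$. So every factor of $w$ satisfies the estimate in (1.5), and hence so does $w$. QED

**1.3.** Let $\Phi=\sum\varphi_jT^j$ be a nonzero series over $F$ with $\varphi_j\to0$. Let $\delta(\Phi)$ be the largest $j$ at which $v(\varphi_j)$ is minimal. Strassmann's theorem states that $\Phi$ has at most $\delta(\Phi)$ zeros in $O$ (see [Ro], Chapter 6).

If $\Phi$ is divided by a coefficient of minimal valuation, its reduction is a polynomial of degree $\delta(\Phi)$. This has two consequences. First, $\delta$ is additive on products. Second, replacing each $T^j$ by the monic integral polynomial $T(T-1)\cdots(T-j+1)$ gives a nonzero series with coefficients tending to $0$ and with the same value of $\delta$.

Assume that $y$ has type $m$, and write $u(x)w(x^p)=\sum g_nx^n$. By (1.5), $v(g_n)\ge-\mu n/p$. For $0\le r<pm$ put

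$$\varphi_{r,j}=g_{r+pmj}\,\gamma^{-j},\qquad \Phi_r(T)=\sum_{j\ge0}\varphi_{r,j}\,T(T-1)\cdots(T-j+1).\tag{1.7}$$

Then $v(\varphi_{r,j})\ge(1-\mu m)j-\mu r/p$, which tends to infinity with $j$. So $\Phi_r$ is a power series in $T$ that converges on $O$.

**Theorem 1.3.** *Assume that $y$ has type $m$. For $0\le r<pm$ and every integer $N\ge0$,*

$$y_{r+pmN}=\frac{\gamma^N}{N!}\,\Phi_r(N).\tag{1.8}$$

*Consequently each residue class modulo $pm$ either lies in $Z(y)$ or meets it in a finite set.*

**Proof.** By (1.4),

$$y_{r+pmN}=\sum_{j=0}^Ng_{r+pmj}\,\frac{\gamma^{N-j}}{(N-j)!}.$$

This is (1.8), since the terms of (1.7) with $j>N$ vanish at $T=N$. If $\Phi_r=0$, the class of $r$ lies in $Z(y)$. Otherwise Strassmann's theorem applies. QED

## 2. Counting zeros with a Hankel determinant

**2.1.** Throughout §2 assume that $y$ has type $1$. Write

$$u(x)=\sum_{r=0}^{p-1}x^r\,u_r(x^p),\qquad u_r\in O[[X]].\tag{2.1}$$

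Let $j_r$ be the order of vanishing of $\bar u_r\in\mathbf k[[X]]$, with $j_r=\infty$ if $\bar u_r=0$.

**Proposition 2.1.** *At most $j_r$ elements of $Z(y)$ are congruent to $r$ modulo $p$. Moreover $\Phi_r(N)\equiv y_r\pmod{\mathfrak m}$ for all integers $N\ge0$.*

**Proof.** By (1.7) and (2.1),

$$\sum_j\varphi_{r,j}T^j=u_r(T/\gamma)\,w(T/\gamma).\tag{2.2}$$

The $i$-th coefficient of $w(T/\gamma)$ has valuation at least $(1-\mu)i$. So this series is congruent to $1$ modulo $\mathfrak m$ and has $\delta=0$. The $j$-th coefficient of $u_r(T/\gamma)$ has valuation at least $j$. Hence $\varphi_{r,j}\in\mathfrak m$ for $j\ge1$. Since $\varphi_{r,0}=y_r$, the congruence follows.

Now suppose that $j_r$ is finite. The coefficient of $T^{j_r}$ in $u_r(T/\gamma)$ has valuation exactly $j_r$, and all later coefficients have larger valuation. Hence $\delta(u_r(T/\gamma))\le j_r$. By (2.2) and §1.3, $\Phi_r\neq0$ and $\delta(\Phi_r)\le j_r$. The first assertion now follows from (1.8). QED

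**2.2.** The series $u$ is difficult to describe directly. However, the sum of the $j_r$ can be read from $L$ alone. Fix any constant $a\in O$ and put

$$M_i=(\theta+L+a)^i(1)\in O[[x]],\qquad H=\det\,(M_{i+j})_{0\le i,j\le p-1}.\tag{2.3}$$

**Proposition 2.2.** *In $\mathbf k[[x]]$ one has*

$$\bar H=\bar u^{-p}\prod_{0\le r<r'<p}(r'-r)^2\ \prod_{r=0}^{p-1}x^r\,\bar u_r(x^p).\tag{2.4}$$

**Proof.** Put $\Lambda=L+a-\theta u/u$. By (1.5), $\Lambda\in O[[x^p]]$. As operators,

$$\theta+L+a=u^{-1}\circ(\theta+\Lambda)\circ u,$$

so $M_i=u^{-1}(\theta+\Lambda)^iu$.

On $\mathbf k[[x]]$ the operator $\theta$ is linear over $\mathbf k[[x^p]]$, and it multiplies $U_r=x^r\bar u_r(x^p)$ by $r$. Therefore

$$\bar M_i=\bar u^{-1}\sum_{r=0}^{p-1}(r+\bar\Lambda)^i\,U_r.$$

Let $V$ be the Vandermonde matrix with entries $(r+\bar\Lambda)^i$. Then the matrix $(\bar M_{i+j})$ equals $\bar u^{-1}V\operatorname{diag}(U_r)\,V^{t}$. Taking determinants gives (2.4). QED

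**Theorem 2.3.** *Assume that $y$ has type $1$ and that $\bar H\ne0$. Let $\nu$ be the order of vanishing of $\bar H$. Then*

$$\operatorname{card}Z(y)\le\frac{\nu}{p}-\frac{p-1}{2}.\tag{2.5}$$

**Proof.** The first two factors in (2.4) are units. Hence every $j_r$ is finite and

$$\nu=\frac{p(p-1)}2+p\sum_rj_r.$$

Apply Proposition 2.1. QED

## 3. The Hankel determinant of a power of the Euler product

**3.1.** Throughout §3 assume that $p\ge5$, that $s\in O$, and that

$$\bar s\notin\mathbb F_p.\tag{3.1}$$

Let $y=E^s$, so that $a_n=-s\,\sigma(n)$, where $\sigma(n)$ is the sum of the divisors of $n$. Then $c_1=s^p-(p+1)s$ is a unit by (3.1). So $y$ has type $1$.

Let $P=1-24\sum\sigma(n)x^n$, $Q$ and $R$ be the normalized Eisenstein series of weights $2,4,6$. (In §3 only, $R$ has this meaning.) Ramanujan's equations are

$$\theta P=\frac{P^2-Q}{12},\qquad\theta Q=\frac{PQ-R}{3},\qquad\theta R=\frac{PR-Q^2}{2}.\tag{3.2}$$

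We also regard $P,Q,R$ as indeterminates of weights $2,4,6$. Then (3.2) defines a derivation $\theta$ of $O[P,Q,R]$ that raises weights by $2$. The *expansion* of a polynomial is the power series obtained by substituting the Eisenstein series.

One has $L=s(P-1)/24$. Choose $a=s/24$ in (2.3). Then

$$M_i=(\theta+sP/24)^i(1).$$

Thus $M_i$ is the expansion of an isobaric polynomial of weight $2i$. It follows that $H$ is the expansion of an isobaric polynomial $H(P,Q,R)\in O[P,Q,R]$ of weight $2p(p-1)$.

**Lemma 3.1.** *One has $H(P,0,0)=c\,P^{p(p-1)}$, where $c$ is a unit of $O$.*

**Proof.** Put $\kappa=s/2$ and $(\kappa)_i=\kappa(\kappa+1)\cdots(\kappa+i-1)$. The ideal $(Q,R)$ is stable under $\theta$, and $\theta P\equiv P^2/12$ modulo this ideal. By induction,

$$M_i(P,0,0)=(\kappa)_i\,(P/12)^i.$$

Now $(\kappa)_{i+j}=(\kappa)_i(\kappa+i)_j$, and $(\kappa+i)_j$ is a monic polynomial of degree $j$ in $i$. The Vandermonde formula therefore gives

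$$c=12^{-p(p-1)}\det\big((\kappa)_{i+j}\big)=12^{-p(p-1)}\prod_{i=0}^{p-1}i!\,(\kappa)_i.$$

Each factor is a unit, by (3.1). QED

**3.2.** We need two facts about modular forms modulo $p$. The first is due to Swinnerton-Dyer and Serre. See §3 of [SD].

**Theorem 3.2.** *For $p\ge5$ there are relatively prime isobaric polynomials $A,B\in\mathbb F_p[Q,R]$, of weights $p-1$ and $p+1$, whose expansions are $1$ and $\bar P$ respectively.*

They are the reductions of the Eisenstein series of weights $p-1$ and $p+1$. The second fact is the Sturm bound in level one.

**Lemma 3.3.** *The expansion of a nonzero isobaric polynomial of weight $\omega$ in $\mathbf k[Q,R]$ is nonzero, and it vanishes to order at most $\omega/12$.*

**Proof.** Put $\Delta=(Q^3-R^2)/1728$. The polynomial is a linear combination of monomials $Q^iR^j\Delta^l$ with $j\in\{0,1\}$ and $4i+6j+12l=\omega$. Here $l\le\omega/12$, and $l$ determines $i$ and $j$. The expansion of such a monomial begins with $x^l$. QED

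**Theorem 3.4.** *Under the assumption (3.1), the series $\bar H\in\mathbf k[[x]]$ is nonzero and vanishes to order at most $p(p^2-1)/12$.*

**Proof.** Consider

$$H^*=\bar H(B,\,A^2Q,\,A^3R)\in\mathbf k[Q,R].$$

The three arguments have weights $p+1$, $2(p+1)$ and $3(p+1)$. So $H^*$ is isobaric of weight $p(p-1)(p+1)$. By Theorem 3.2 its expansion is the series $\bar H$.

By Lemma 3.1,

$$H^*\equiv\bar c\,B^{p(p-1)}\pmod A.$$

Since $A$ is not constant and is prime to $B$, it follows that $H^*\ne0$. Apply Lemma 3.3. QED

## 4. The main results

**4.1.** We first prove the uniform bound.

**Theorem 4.1.** *Let $s$ be an algebraic integer. Let $p\ge5$ be a prime modulo which the minimal polynomial of $s$ is not a product of linear factors. Then $f_k(s)=0$ for at most $(p-1)(p-5)/12$ values of $k$.*

**Proof.** A nonlinear irreducible factor of the minimal polynomial modulo $p$ defines a maximal ideal of $\mathbb Z[s]$, in whose residue field the image of $s$ is not in $\mathbb F_p$. Choose a prime of $\mathbb Q(s)$ above this ideal, and let $F$ be the completion. Then (3.1) holds. By Theorems 2.3 and 3.4,

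$$\operatorname{card}Z(E^s)\le\frac{p^2-1}{12}-\frac{p-1}{2}=\frac{(p-1)(p-5)}{12}.$$

QED

We will repeatedly use the following consequence of Chebotarev's theorem.

(∗) *If $\alpha$ is an irrational element of a number field $K$, then there are infinitely many primes $\mathfrak p$ of $K$ such that $\alpha$ is $\mathfrak p$-integral and $\alpha^p\not\equiv\alpha\pmod{\mathfrak p}$, where $p$ is the residue characteristic.*

**Theorem 4.2.** *A complex number that is a root of infinitely many $f_k$ is a non-negative integer.*

**Proof.** Logarithmic differentiation of (0.1) gives

$$k\,f_k(s)=-s\sum_{i=1}^k\sigma(i)\,f_{k-i}(s).$$

By induction, $k!f_k$ has integer coefficients and leading coefficient $(-1)^k$. Also $f_k(s)>0$ for real $s<0$. So a root of any $f_k$ is either a non-negative integer or an irrational algebraic integer. In the second case (∗) supplies a prime to which Theorem 4.1 applies. QED

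**4.2.** The case $p=7$ gives primitive divisors.

**Theorem 4.3.** *If $k\equiv5$ or $6\pmod7$, then $f_k$ has an irreducible factor over $\mathbb Q$ that divides no $f_l$ with $l\ne k$.*

**Proof.** Write $k=r+7N$ with $r\in\{5,6\}$. Besides (0.3) one has

$$720\,f_6(s)=s(s-1)(s-10)(s^3-34s^2+181s-144).$$

The quadratic factor in (0.3) and this cubic factor have no roots in $\mathbb F_7$. So $f_r$ has a root $s$, in a finite extension $F$ of $\mathbb Q_7$, that satisfies (3.1). By (1.8),

$$k!\,f_k(s)=\frac{k!}{7^NN!}\,c_1^N\,\Phi_r(N).$$

The first factor on the right is an integer. By Proposition 2.1, $\Phi_r(N)\equiv f_r(s)=0\pmod{\mathfrak m}$. Hence $k!f_k$ has a root outside $\mathbb F_7$ modulo $7$. One of its monic irreducible factors in $\mathbb Z[s]$ therefore fails to split modulo $7$. By Theorem 4.1 that factor divides only one $f_l$. QED

**4.3.** We turn to general Euler products. As in §0.3, $R=O_K[1/M]$. For a prime $\mathfrak p$ of $K$ not dividing $M$, we apply §1 to the completion $F=K_{\mathfrak p}$.

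**Theorem 4.4.** *Let $y=\prod_{n\ge1}(1-x^n)^{e_n}$, where the $e_n$ lie in $R$ and are not all rational. Then $Z(y)$ is periodic up to a finite set.*

**Proof.** Here $a_n=-\sum_{d\mid n}d\,e_d$. For $\mathfrak p\nmid M$ one has $a_{pj}\equiv a_j\pmod{pO}$, and so

$$c_j\equiv a_j-a_j^p\pmod{pO}.$$

Let $m$ be the least index with $e_m\notin\mathbb Q$. For $j<m$ the number $a_j$ is rational, so $c_j\in pO$. The number $a_m$ is irrational. By (∗) we may choose $\mathfrak p$ so that $p\ge2m+2$ and $c_m$ is a unit. Then $y$ has type $m$, and Theorem 1.3 applies. QED

For powers of a fixed series, the residue classes can be excluded.

**Theorem 4.5.** *Let $h\in1+xR[[x]]$, and assume that $h$ is not a power series in $x^d$ for any $d>1$. If $s\in\mathbb C\setminus\mathbb Q$, then $Z(h^s)$ is finite.*

**Proof.** The coefficients of $h^s$ are polynomials in $s$ over $K$. If one of them vanishes at a transcendental $s$, then it vanishes identically, and in particular at $\sqrt2$. So we may assume that $s$ is algebraic. After enlarging $R$, we may assume that $s\in R$.

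Let $g\ne1$ be any element of $1+xR[[x]]$. Write $\theta g/g=\sum t_nx^n$, and let $m$ be the least index with $t_m\ne0$. For the series $g^s$ one has $a_n=st_n$. Lemma 1.1, applied to $g$, gives

$$c_j\equiv(s-s^p)\,t_j^{\,p}\pmod{pO}.$$

By (∗) we conclude that

$$g^s\ \text{ has type } m \text{ at infinitely many primes }\mathfrak p.\tag{4.1}$$

Take $g=h$, and suppose that $Z(h^s)$ is infinite. By Theorem 1.3 it contains a full residue class $r$ modulo some integer $n$. Hence

$$\sum_{\zeta^n=1}\zeta^{-r}\,h(\zeta x)^s=0.\tag{4.2}$$

Enlarge $R$ so that it contains the $n$-th roots of unity. By the hypothesis on $h$, the series $h(\zeta x)$ are pairwise distinct. It therefore suffices to prove that the $s$-th powers of distinct elements of $1+xR[[x]]$ are linearly independent over the fraction field $\mathcal F$ of $R[[x]]$.

Suppose not. Choose a relation $\sum_{i=1}^tG_i\,h_i^s=0$ of minimal length, with $G_i\in\mathcal F$ and $G_1=1$. Then $t\ge2$. Put $L_i=s\,\theta h_i/h_i\in R[[x]]$. Applying $\theta-L_1$ to the relation removes its first term. By minimality,

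$$\theta G_2/G_2=L_1-L_2=s\,\theta g/g,\qquad\text{where } g=h_1/h_2\ne1.$$

So $G_2$ is a nonzero constant multiple of $g^s$.

Write $G_2$ as a quotient of two elements of $R[[x]]$. At every $\mathfrak p\nmid M$ that divides neither of their lowest coefficients, it follows that $g^s\in1+xO[[x]]$. By Lemma 1.1 this contradicts (4.1). QED

**4.4.** For the last application we use the rank one case of Grothendieck's $p$-curvature conjecture. It was proved by D. V. and G. V. Chudnovsky [C-C]; see also [Bo]. The statement is as follows.

*Let $\omega$ be a rational differential on a smooth projective curve over a number field. Suppose that, for all but finitely many primes, the reduction of $\omega$ is fixed by the Cartier operator. Then the solutions of $dy=y\,\omega$ are algebraic.*

**Theorem 4.6.** *Let $y\in1+xK[[x]]$ be transcendental over $K(x)$, and assume that $y'/y$ is algebraic over $K(x)$. Then $Z(y)$ is periodic up to a finite set.*

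**Proof.** By Eisenstein's theorem, $L=\theta y/y$ lies in $R[[x]]$ for a suitable $M$. Let $\mathcal X$ be the smooth projective curve with function field $K(x,L)$. The inclusion of this field in $K((x))$ defines a $K$-point of $\mathcal X$ at which $x$ is a local parameter. Let $g$ be the genus of $\mathcal X$, and let $d$ be the degree of the polar divisor of $\omega=L\,dx/x$.

At all but finitely many $\mathfrak p$ these data have good reduction. The Cartier operator $\mathcal C$ then satisfies

$$\mathcal C\bar\omega-\bar\omega=\sum_{n\ge1}\bar c_n^{\,1/p}\,x^n\,\frac{dx}{x}.\tag{4.3}$$

Since $y$ is transcendental, the quoted theorem shows that (4.3) is nonzero for infinitely many $\mathfrak p$.

The Cartier operator does not increase the order of a pole. So a nonzero differential (4.3) has at most $2g-2+d$ zeros. The least $m$ with $\bar c_m\ne0$ is therefore at most $2g-1+d$, a bound independent of $\mathfrak p$. Choose such a $\mathfrak p$ that is unramified and has $p\ge2m+2$. Then $v(c_j)\ge1$ for $j<m$, so $y$ has type $m$. Apply Theorem 1.3. QED

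## References

[B-B-Y] J. P. Bell, S. N. Burris and K. Yeats, On the set of zero coefficients of a function satisfying a linear differential equation, *Math. Proc. Cambridge Philos. Soc.* **153** (2012), 235–247.

[Bo] J.-B. Bost, Algebraic leaves of algebraic foliations over number fields, *Publ. Math. IHÉS* **93** (2001), 161–221.

[C-C] D. V. Chudnovsky and G. V. Chudnovsky, Applications of Padé approximations to the Grothendieck conjecture on linear differential equations, *Lecture Notes in Math.* **1135** (1985), 52–100.

[Ha] G.-N. Han, The Nekrasov–Okounkov hook length formula: refinement, elementary proof, extension and applications, *Ann. Inst. Fourier* **60** (2010), 1–29.

[H-L-N] B. Heim, F. Luca and M. Neuhauser, On cyclotomic factors of polynomials related to modular forms, *Ramanujan J.* **48** (2019).

[H-N-1] B. Heim and M. Neuhauser, On the non-vanishing of the D'Arcais polynomials, *Ramanujan J.* **69** (2026).

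[H-N-2] B. Heim and M. Neuhauser, with an appendix by K. Ono, Dominant zeros of Nekrasov–Okounkov polynomials, arXiv:2606.15394.

[H-S] B. Heim and J. Stumpenhusen, On the detection of non-roots of D'Arcais polynomials, *Res. Number Theory* **12** (2026).

[I-O-T-Y] H. Ishihara, H. Ochiai, Y. Takegahara and T. Yoshida, $p$-divisibility of the number of solutions of $x^p=1$ in a symmetric group, *Ann. Comb.* **5** (2001), 197–210.

[Ko] B. Kostant, Powers of the Euler product and commutative subalgebras of a complex simple Lie algebra, *Invent. Math.* **158** (2004), 181–226.

[Le] D. H. Lehmer, The vanishing of Ramanujan's function $\tau(n)$, *Duke Math. J.* **14** (1947), 429–433.

[O-R] A. O'Desky and D. H. Richman, Derangements and the $p$-adic incomplete gamma function, *Trans. Amer. Math. Soc.* **376** (2023).

[Ro] A. M. Robert, *A Course in $p$-adic Analysis*, GTM **198**, Springer, 2000.

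[Ru] L. A. Rubel, Some research problems about algebraic differential equations, *Trans. Amer. Math. Soc.* **280** (1983), 43–52.

[Se] J.-P. Serre, Sur la lacunarité des puissances de $\eta$, *Glasgow Math. J.* **27** (1985), 203–221.

[SD] H. P. F. Swinnerton-Dyer, On $\ell$-adic representations and congruences for coefficients of modular forms, *Lecture Notes in Math.* **350** (1973), 1–55.

[Z] B. Żmija, Unusual class of polynomials related to partitions, *Ramanujan J.* **62** (2023).
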